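# A short proof that Frobenius Hopf algebroids are distributive double algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlachányi proved that Hopf algebroids with a two-sided Frobenius integral are the same as distributive Frobenius double algebras. We give a short, self-contained proof of the whole theorem, including its statements on antipodes and duality. Both directions go through one exchange identity. The method also shows that any one of the four distributive laws implies the other three.

## 1. Introduction

**Previous results.** The theorem is [Sz, Theorem 7.4], in its corrected arXiv version. To my knowledge the proof given there is the only complete one; later work [BaS, Bö2] quotes it. Parts of the theorem have other treatments. Böhm and Szlachányi used their theory of nondegenerate integrals to construct the dual Hopf algebroid [BS1, Theorem 5.17] and the convolution product [BS2, Proposition 3.12]. The Frobenius property is studied through Hopf modules in [Bö1, Ch], and for Hopf algebras in monoidal categories in [CD].

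In one direction, the proof in [Sz] uses Nakayama automorphisms (Lemma 2.6) and builds the antipode from eight transposed actions (Lemmas 5.2–5.4, Proposition 5.5). It then proves duality (Proposition 6.1), multiplicativity (Proposition 7.3) and the antipode axioms by separate computations. In the other direction (§8.11), it imports the integral theory of [BS1], derives two Fourier formulas for the convolution, and checks the axioms with those formulas.

**What is new.**

1. One identity,
$$h\star xa=(hS(a_{(1)})\star x)\,a_{(2)},$$
replaces those computations in both directions (Proposition 3). It is a distributive law rewritten. Its counit is the defining property of the antipode. The identity itself then says that the coproduct is multiplicative, and its value at $h=1$, $x=i$ is the Hopf algebroid antipode axiom.
2. The converse needs no Fourier formula and no prior integral theory. The convolution comes from two commuting families of operators, and the double algebra axioms can be read off from this description.
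3. One distributive law implies all four (Corollary 4). To my knowledge this is new; [Sz] and [BaS] assume all four.

The proof uses only the definitions. Ideas taken from other work are credited where they occur and are proved again.

## 2. Definitions and statement

Algebras are associative and unital over a commutative ring $k$, and maps are $k$-linear. Finite sums in tensors are suppressed.

### Frobenius maps

Let $X\subset E$ be a subalgebra. An $X$-bimodule map $\varphi:E\to X$ is *Frobenius* if it has a *dual basis* $u\otimes v\in E\otimes_XE$, meaning that $\varphi(au)v=a=u\varphi(va)$ for all $a$. The following facts are standard [Ab, Ka].

**Lemma 1.**

(i) *The dual basis is unique, and $\Delta(a)=au\otimes v=u\otimes va$ is an $E$-bimodule map with counit $\varphi$. Conversely, if an $E$-bimodule map $\Delta:E\to E\otimes_XE$ has counit $\varphi$, then $\Delta(1)$ is a dual basis.*

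(ii) *The coproducts of any two Frobenius maps on $E$ satisfy $(\Delta\otimes\mathrm{id})\Delta'=(\mathrm{id}\otimes\Delta')\Delta$. In particular, $\Delta$ is coassociative.*

(iii) *If $\varphi$ is Frobenius, then $h\mapsto\varphi(h\,-)$ and $h\mapsto\varphi(-\,h)$ are bijections from $E$ onto $\operatorname{Hom}(E_X,X)$ and $\operatorname{Hom}({}_XE,X)$. Their inverses are $f\mapsto f(u)v$ and $g\mapsto ug(v)$.*

*Proof.* Any two dual bases satisfy $au\otimes v=u'\varphi(v'au)\otimes v=u'\otimes v'a$, and the counit equations are the dual basis equations. This gives (i). Both sides of (ii) send $a$ to $u\otimes vau'\otimes v'$. For (iii), use $\varphi(f(u)va)=f(u\varphi(va))=f(a)$ and its mirror image. ∎

### Double algebras

Let $A$ carry two algebra structures, $V=(A,\text{juxtaposition},1)$ and $H=(A,\star,i)$. Juxtaposition binds more tightly than $\star$. Put
$$\lambda(a)=a\star1,\qquad \rho(a)=1\star a,\qquad \beta(a)=ai,\qquad \tau(a)=ia,$$
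and call their images $L,R,B,T$. (In [Sz] these maps are $\varphi_L,\varphi_R,\varphi_B,\varphi_T$, and $1$ is $e$.) We call $A$ a *double algebra* if, for all $x\in A$, $l\in L$, $r\in R$, $b\in B$, $c\in T$,
$$lx=\beta(l)\star x,\quad xl=\tau(l)\star x,\quad rx=x\star\beta(r),\quad xr=x\star\tau(r),\tag{1}$$
$$b\star x=\lambda(b)x,\quad c\star x=x\lambda(c),\quad x\star b=\rho(b)x,\quad x\star c=x\rho(c).\tag{2}$$
These are axioms A1–A8 of [Sz]. They are preserved by three operations:

- $A^{\rm op}$ reverses the product of $V$ and exchanges $B$ with $T$.
- $A_{\rm cop}$ reverses $\star$ and exchanges $L$ with $R$.
- $A^D$ exchanges the two products, $L$ with $B$, and $R$ with $T$.

By (1) and associativity of $\star$, the elements of $L$ commute with those of $R$, and
$$lyl'\star x=l(y\star x)l',\qquad y\star rxr'=r(y\star x)r'.\tag{3}$$
Taking $x=1$ shows that $L$ is a subalgebra of $V$ and that $\lambda$ is an $L$-bimodule map. By symmetry, the same holds for $R\subset V$ and for $B,T\subset H$.

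Put $s=\lambda|_B$ and $t=\rho|_B$. By (2),
$$b\star x\star b'=s(b)t(b')x,\qquad s(b)i=b=t(b)i.\tag{4}$$
Together with (1) at $x=1$, this shows that $s:B\to L$ and $t:B^{\rm op}\to R$ are algebra isomorphisms, both inverted by $\beta$.

The double algebra is *Frobenius* if $\beta,\tau,\lambda,\rho$ are Frobenius. Their coproducts $\Delta_B,\Delta_T,\Delta_L,\Delta_R$ are written $a_{(1)}\otimes a_{(2)}$, $a^{(1)}\otimes a^{(2)}$, $a_{[1]}\otimes a_{[2]}$, $a^{[1]}\otimes a^{[2]}$. It is *distributive* if
$$\begin{aligned}
(D_L)\quad&h\star xy=(h_{[1]}\star x)(h_{[2]}\star y),&\quad (D_B)\quad&a(x\star y)=a_{(1)}x\star a_{(2)}y,\\
(D_R)\quad&xy\star h=(x\star h^{[1]})(y\star h^{[2]}),& (D_T)\quad&(x\star y)a=xa^{(1)}\star ya^{(2)}.
\end{aligned}$$
The right sides are well defined by (3) and its symmetric images. An *antipode* of $A$ is a map $S:A\to A$ with
$$\begin{aligned}
(S_B)\quad&\beta(h\star xa)=\beta(hS(a)\star x),&\quad (S_L)\quad&\lambda((h\star a)x)=\lambda(h(x\star S(a))),\\
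(S_T)\quad&\tau(ax\star h)=\tau(x\star S(a)h),& (S_R)\quad&\rho(x(a\star h))=\rho((S(a)\star x)h).
\end{aligned}$$

### Hopf algebroids

A *left bialgebroid* $(A,K,s,t,\Delta,\pi)$ consists of algebra maps $s:K\to A$ and $t:K^{\rm op}\to A$ with commuting images, and a $K$-coring structure $(\Delta,\pi)$ on the bimodule $b\cdot a\cdot b'=s(b)t(b')a$. One requires
$$a_{(1)}t(b)\otimes a_{(2)}=a_{(1)}\otimes a_{(2)}s(b),\qquad \Delta(1)=1\otimes1,\qquad \Delta(xa)=\Delta(x)\Delta(a),$$
$$\pi(1)=1,\qquad \pi(x\,s\pi(a))=\pi(xa)=\pi(x\,t\pi(a)).$$
The first condition makes factorwise left multiplication by $\Delta(a)$ well defined on $A\otimes_KA$.

A *right bialgebroid* $(A,K',s',t',\Delta',\pi')$ is one whose opposite $(A^{\rm op},K',t',s',\Delta',\pi')$ is a left bialgebroid. We write $\Delta'(a)=a^{(1)}\otimes a^{(2)}$.

A *Hopf algebroid* consists of a left and a right bialgebroid on the same algebra $A$, and a bijection $S:A\to A$, such that:

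- **(H1)** $s(K)=t'(K')$ and $t(K)=s'(K')$.
- **(H2)** $(\Delta\otimes\mathrm{id})\Delta'=(\mathrm{id}\otimes\Delta')\Delta$ and $(\Delta'\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta'$.
- **(H3)** $S(t(b)\,a\,t(b'))=s(b')S(a)s(b)$, and the same with $s',t'$ in place of $s,t$.
- **(H4)** $S(a_{(1)})a_{(2)}=s'\pi'(a)$ and $a^{(1)}S(a^{(2)})=s\pi(a)$.

An element $i$ is a *two-sided integral* if $ai=s\pi(a)\,i$ and $ia=i\,s'\pi'(a)$ for all $a$. It is *Frobenius*, or *nondegenerate*, if the maps
$$\operatorname{Hom}(A_K,K)\to A,\ \ f\mapsto f(i_{(1)})\cdot i_{(2)},\qquad \operatorname{Hom}({}_KA,K)\to A,\ \ g\mapsto i_{(1)}\cdot g(i_{(2)})$$
are bijective. Using $\Delta'$ instead gives the same condition, as Step 1 of §5 shows. These are the definitions of [BS1, BS2]. In §7 we check the other forms of them that appear in [Sz].

A *duality* of left bialgebroids $(X,Y)$ over $K$ is a pairing $X\times Y\to K$ that induces bijections $X\to\operatorname{Hom}(Y_K,K)$ and $Y\to\operatorname{Hom}({}_KX,K)$ and satisfies:

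- **(P1)** $\langle s(b)h,t(b')a\rangle=b\langle h,a\rangle b'$, $\ \langle1,a\rangle=\pi(a)$, $\ \langle h,1\rangle=\pi(h)$.
- **(P2)** $\langle hs(b),a\rangle=\langle h,s(b)a\rangle$, $\ \langle ht(b),a\rangle=\langle h,as(b)\rangle$, $\ \langle t(b)h,a\rangle=\langle h,at(b)\rangle$.
- **(P3)** $\langle gh,a\rangle=\langle g,\langle h,a_{(1)}\rangle\cdot a_{(2)}\rangle$, $\ \langle h,xa\rangle=\langle h_{(1)}\cdot\langle h_{(2)},a\rangle,x\rangle$.

These include all the relations of [Sz, Table 1]. They identify $X^{\rm op}$ with a dual of $Y$, and $Y^{\rm op}$ with a dual of $X$.

### The theorem

**Theorem (Szlachányi).** *A distributive Frobenius double algebra has a unique antipode $S$. It is bijective, and the following hold.*

(a) *$V_B=(V,B,\lambda,\rho,\Delta_B,\beta)$, $V_T=(V,T,\rho,\lambda,\Delta_T,\tau)$ and $S$ form a Hopf algebroid with two-sided Frobenius integral $i$.*

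(b) *$H_L=(H,L,\beta,\tau,\Delta_L,\lambda)$, $H_R=(H,R,\tau,\beta,\Delta_R,\rho)$ and $S^{-1}$ form a Hopf algebroid with two-sided Frobenius integral $1$.*

(c) *Identify $B$ with $L$ by $\lambda$, and $T$ with $R$ by $\rho$. For $h\in H$ and $a\in V$, the pairings*
$$\lambda\beta(h\star a),\qquad \beta\lambda(ah),\qquad \rho\tau(a\star h),\qquad \tau\rho(ha)$$
*are dualities of $(H_L,V_B)$, $(V_B,H_L)$, $(V_T^{\rm op},H_R^{\rm op})$ and $(H_R^{\rm op},V_T^{\rm op})$, respectively.*

(d) *Conversely, every Hopf algebroid with a two-sided Frobenius integral arises as in (a), and also as in (b), with its given antipode and integral.*

## 3. The exchange identity

In this section $A$ is a double algebra in which **only $\beta$** is assumed Frobenius. Let $u\otimes v$ be its dual basis, and put
$$\varepsilon=s\beta:A\to L,\qquad \langle h,a\rangle=\varepsilon(h\star a).$$
Then $\varepsilon|_L=\mathrm{id}$ and $\varepsilon(z)i=zi$, so $\varepsilon(yz)=\varepsilon(y\varepsilon(z))$. By Lemma 1(i) and (4),
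$$h\star a=\langle h,a_{(1)}\rangle a_{(2)}.\tag{5}$$
In $A\otimes_BA$ we have $y\otimes z=u\otimes\langle v,y\rangle z$. Hence **a tensor $y\otimes z$ is determined by its contractions $\langle h,y\rangle z$, $h\in A$.** We also have
$$\langle h,1\rangle=\lambda(h),\qquad \langle s(b)h,t(b')a\rangle=s(b)\langle h,a\rangle s(b'),\qquad \langle hs(b),a\rangle=\langle h,at(b)\rangle.\tag{6}$$
The first equation is $\varepsilon|_L=\mathrm{id}$, and the second is the bimodule property of $\beta$. Both sides of the third equal $\lambda((h\star a)b)$, by (3) and (4).

**Lemma 2** (compare [Sz, Proposition 3.2]). *$V_B$ satisfies all the left bialgebroid axioms, except possibly multiplicativity of $\Delta_B$.*

*Proof.* It is a coring on the required bimodule by Lemma 1 and (4). We have $\beta(1)=i$, and the other counit axioms follow from $s\beta(a)\,i=ai=t\beta(a)\,i$. Both $\Delta_B(1)$ and $1\otimes1$ have contractions $\lambda(h)$. Finally, by (6), (5) and (3),
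$$\langle h,a_{(1)}t(b)\rangle a_{(2)}=hs(b)\star a=(h\star a)s(b)=\langle h,a_{(1)}\rangle a_{(2)}s(b).\qquad∎$$

The next result is the core of the proof. It sharpens [Sz, Proposition 7.3], where a distributive law is compared with multiplicativity only after the antipode has been constructed. The idea of obtaining $S$ by comparing two nondegenerate forms goes back to [LS]; see also [Sz, Lemma 5.2].

**Proposition 3.** *The following are equivalent.*

(i) *$\lambda$ is Frobenius and $(D_L)$ holds.*

(ii) *$\Delta_B$ is multiplicative and $(S_B)$ holds for some bijection $S$.*

*In that case $S$ is the only map satisfying*
$$\lambda(hS(a))=\langle h,a\rangle,\tag{F}$$
*and the only map satisfying $(S_B)$. Moreover $S(t(b)a)=S(a)s(b)$, and*
$$h\star xa=(hS(a_{(1)})\star x)\,a_{(2)}.\tag{E}$$

*Proof.* Equation $(S_B)$ says $\langle h,xa\rangle=\langle hS(a),x\rangle$. Its case $x=1$ is (F), so (ii) provides a bijection satisfying (F). So does (i), because $a\mapsto\lambda(-\,a)$ and $a\mapsto\langle-,a\rangle$ are then both bijections $A\to\operatorname{Hom}({}_LA,L)$, by Lemma 1(iii). We may therefore fix a bijection $S$ satisfying (F). We show that both (i) and (ii) are equivalent to (E).

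An element $y$ is determined by $\lambda(-\,y)=\langle-,S^{-1}(y)\rangle$. This gives the uniqueness of $S$ and, with (6), the rule $S(t(b)a)=S(a)s(b)$. By this rule and (3), the right side of (E) is well defined.

*(i) is equivalent to (E).* We have
$$\lambda(hS(u))v=\langle h,u\rangle v=h,\qquad S(u)\lambda(vS(a))=S(u)\langle v,a\rangle=S(u\star\beta(v\star a))=S(a).$$
Thus $\lambda$ is Frobenius, with $\Delta_L(h)=hS(u)\otimes v$. So $(D_L)$ reads
$$h\star xa=(hS(u)\star x)(v\star a).$$
This is (E), since $\Delta_B(a)=u\otimes v\star a$.

*(ii) is equivalent to (E).* Apply $\varepsilon$ to (E), using $\varepsilon(yz)=\varepsilon(y\varepsilon(z))$ and $a_{(1)}\otimes\varepsilon(a_{(2)})=a\otimes1$. The result is $(S_B)$. So both conditions imply $(S_B)$, and we may assume it. Then (5) gives
$$(hS(a_{(1)})\star x)a_{(2)}=\langle hS(a_{(1)}),x_{(1)}\rangle x_{(2)}a_{(2)}=\langle h,x_{(1)}a_{(1)}\rangle x_{(2)}a_{(2)}.$$
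The two sides of (E) are therefore the contractions of $\Delta_B(xa)$ and of $\Delta_B(x)\Delta_B(a)$. ∎

## 4. From double algebras to Hopf algebroids

Let $A$ be distributive Frobenius, and let $S$ be the bijection of Proposition 3.

**The antipode.** Applying $\beta$ to (F) gives $\beta(h\star S^{-1}(a))=\beta\lambda(ha)$. This is (F) for $A^D$. So the map that Proposition 3 attaches to $A^D$ is $S^{-1}$, and $(S_B)$ for $A^D$ is $(S_L)$. Next,
$$\langle S(aa'),x\rangle=\langle1,xaa'\rangle=\langle S(a'),xa\rangle=\langle S(a')S(a),x\rangle,$$
so $S$ reverses the product of $V$. The same argument in $A^D$ shows that it reverses $\star$.

Thus $S:A\to A^{\rm op}_{\rm cop}$ is an isomorphism of double algebras. It exchanges $\lambda$ with $\rho$ and $\beta$ with $\tau$, and uniqueness of dual bases gives
$$\Delta_T(S(a))=S(a_{(2)})\otimes S(a_{(1)}).\tag{7}$$
Applying $S$ to $(S_B)$ and $(S_L)$ gives $(S_T)$ and $(S_R)$. Hence $S$ is an antipode, and it is unique by Proposition 3.

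**Parts (a) and (b).** By Lemma 2 and Proposition 3, $V_B$ is a left bialgebroid. Applied to $A^{\rm op}$, this says that $V_T$ is a right bialgebroid. Axiom (H1) holds because the subalgebras in question are $L$ and $R$. Axiom (H2) is Lemma 1(ii).

We know that $St=s$. For $c=S(b)\in T$ it follows that $\lambda(c)=S\rho(b)=\lambda(b)$, and so $S\lambda(c)=\rho(c)$. Since $S$ reverses products, (H3) follows.

Put $h=1$ and $x=i$ in (E):
$$\rho\tau(a)=S(a_{(1)})a_{(2)}.\tag{8}$$
This is the first half of (H4). Applying $S$ and using (7) gives the second half.

The element $i$ is a left integral by (4), and a right integral by symmetry. It is nondegenerate by Lemma 1(iii). This proves (a). Part (b) is (a) for $A^D$.

**Part (c).** Consider $\langle h,a\rangle=\lambda\beta(h\star a)$. It induces the required bijections by Lemma 1(iii). In $H_L$, the source of $l=s(b)$ is $b$ and its target is $\tau(l)$. They act by $b\star x=lx$ and $\tau(l)\star x=xl$.

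Hence (P1) and the last relation of (P2) follow from (6) and $\langle i,a\rangle=\varepsilon(a)$. The rest of (P2) and the first relation of (P3) follow from $\langle g\star h,a\rangle=\langle g,h\star a\rangle$ and (5). The second relation of (P3) is $(S_B)$, because
$$h_{[1]}\langle h_{[2]},a\rangle=h_{[1]}\lambda(h_{[2]}S(a))=hS(a).$$

This proves the first duality. The list (P1)–(P3) is unchanged if we swap the two arguments and pass to co-opposites, that is, reverse $K$ and the coproducts and exchange $s$ with $t$. So the first duality for $A^{\rm op}_{\rm cop}$ is the third for $A$. The second and fourth are the first and third for $A^D$. ∎

## 5. From Hopf algebroids to double algebras

Let $A$ be a Hopf algebroid with a two-sided Frobenius integral $i$. Put $L=s(K)$ and $R=t(K)$. By (H1), both coproducts send $l\in L$ to $l\otimes1$ and $r\in R$ to $1\otimes r$. Hence
$$\Delta(lal')=la_{(1)}l'\otimes a_{(2)},\qquad \Delta(rar')=a_{(1)}\otimes ra_{(2)}r',\tag{9}$$
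and the same holds for $\Delta'$. In particular, each coproduct is a bimodule map over both $K$ and $K'$. The actions of $K$ and $K'$ commute with each other.

**Step 1: the second product.** This step is an operator form of the ring structure on a Frobenius coring [Br, Theorem 3.1] and of the comparison of dual rings in [Bö1, §2].

For $f\in\operatorname{Hom}(A_K,K)$ and $g\in\operatorname{Hom}({}_KA,K)$, put
$$P^f=(f\otimes\mathrm{id})\Delta,\qquad Q^g=(\mathrm{id}\otimes g)\Delta.$$
Let $\mathcal P$ and $\mathcal Q$ be the sets of these operators on $A$. Note that $\pi P^f=f$ and $\pi Q^g=g$.

The set $\mathcal P$ consists exactly of the right $K$-linear maps $P$ with $\Delta P=(P\otimes\mathrm{id})\Delta$. Indeed, coassociativity gives this equation for $P^f$, and applying $\pi\otimes\mathrm{id}$ to it gives $P=P^{\pi P}$. Likewise, $\mathcal Q$ consists of the left $K$-linear maps $Q$ with $\Delta Q=(\mathrm{id}\otimes Q)\Delta$. The two sets commute, since $PQ^g=(P\otimes g)\Delta=Q^gP$.

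The coproduct $\Delta'$ defines the same two sets. Indeed, $P^f$ is right $K'$-linear by (9), and (H2) gives
$$\Delta'P^f=(f\otimes\mathrm{id}\otimes\mathrm{id})(\mathrm{id}\otimes\Delta')\Delta=(P^f\otimes\mathrm{id})\Delta'.$$
The other three inclusions follow by exchanging the two corings, or left and right.

Nondegeneracy of $i$ says that for each $a\in A$ there are unique $P_a\in\mathcal P$ and $Q_a\in\mathcal Q$ sending $i$ to $a$. Define
$$a\star x=P_aQ_x(i)=P_a(x)=Q_x(a).$$
This product has unit $i$, since $P_i=Q_i=\mathrm{id}$. It is associative, since $P_a$ commutes with $Q_y$. By the description of $\mathcal P$ and $\mathcal Q$, both $\Delta$ and $\Delta'$ are bimodule maps for $\star$.

**Step 2: the double algebra.** By (9), multiplication by $l\in L$ on either side lies in $\mathcal P$, and multiplication by $r\in R$ on either side lies in $\mathcal Q$. Evaluating these four operators at $i$ gives the four equations (1). Also $P^f(1)=sf(1)$ and $l=li\star1$, so $A\star1=L$. Similarly $1\star A=R$.

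Since $i$ is a two-sided integral, $s(b)i=t(b)i$ and $is'(c)=it'(c)$, and
$$Ai=Li=Ri,\qquad iA=iL=iR.$$
So (2) is (1) read backwards. For example, if $b=li$ then $b\star x=lx$, and $x=1$ gives $l=\lambda(b)$. Thus $A$ is a double algebra.

Identify $K$ with $B$ by the isomorphism $b\mapsto s(b)i$, and $K'$ with $T$ by $c\mapsto is'(c)$. Then $s,t,\pi$ become $\lambda|_B,\rho|_B,\beta$, and $s',t',\pi'$ become $\rho|_T,\lambda|_T,\tau$. By Step 1 and Lemma 1(i), $\beta$ and $\tau$ are Frobenius, with $\Delta_B=\Delta$ and $\Delta_T=\Delta'$.

**Step 3: the law $(D_L)$.** Write $\Delta(i)=u\otimes v$. We first derive the usual identity for a right integral [BS1, Lemma 5.2]. By (H4) and (H2),
$$a\otimes1=a_{(1)}\otimes{a_{(2)}}^{(1)}S({a_{(2)}}^{(2)})={a^{(1)}}_{(1)}\otimes{a^{(1)}}_{(2)}S(a^{(2)})$$
in $A\otimes_BA$. These expressions are well defined by (H3). Multiply on the left by $\Delta(i)$, and use $\Delta(i)\Delta(y)=\Delta(iy)=u\otimes v\,s'\pi'(y)$. With (H3) and the counit law, this gives
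$$ua\otimes v=u\otimes v\,s'\pi'(a^{(1)})S(a^{(2)})=u\otimes vS(a).$$

The functional $x\mapsto\beta(h\star xa)$ is right $B$-linear by (4). By Lemma 1(iii), it equals $\beta(g\star-)$ for
$$g=\langle h,ua\rangle v=\langle h,u\rangle vS(a)=hS(a).$$
This is $(S_B)$. By Proposition 3, $\lambda$ is Frobenius, and $(D_L)$ and (E) hold.

**Step 4: the law $(D_T)$.** By (H2) and the second half of (H4), we have in $A\otimes_LA$
$$a^{(1)}S({a^{(2)}}_{(1)})\otimes{a^{(2)}}_{(2)}=\varepsilon(a_{(1)})\otimes a_{(2)}=1\otimes a.$$
Apply the map $y\otimes z\mapsto(hy\star x)z$, which is well defined by (3). By (E), the left side becomes $ha^{(1)}\star xa^{(2)}$. The right side becomes $(h\star x)a$. This is $(D_T)$.

**Step 5: symmetry.** Reverse the products of $A,K,K'$, flip both coproducts, exchange the two bialgebroids, and keep $S$ and $i$. This preserves (H1)–(H4) and the hypothesis on $i$. It exchanges $\mathcal P$ with $\mathcal Q$, so the resulting double algebra is $A^{\rm op}_{\rm cop}$. Steps 3 and 4 applied there show that $\rho$ is Frobenius and that $(D_R)$ and $(D_B)$ hold.

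Thus $A$ is a distributive Frobenius double algebra. Its antipode is the given $S$, since $S$ satisfies $(S_B)$. So the given Hopf algebroid is the one in (a) for $A$, and the one in (b) for $A^D$. This proves (d) and completes the proof of the theorem. ∎

## 6. One distributive law suffices

**Corollary 4.** *In a Frobenius double algebra, each of the four distributive laws implies the other three.*

*Proof.* The symmetries permute the four laws transitively, so assume $(D_L)$. Let $S$ be as in Proposition 3. Condition (ii) of that proposition also holds in $A_{\rm cop}$, with $S^{-1}$ in place of $S$. This gives $(D_R)$.

Proposition 3 therefore applies to $A^{\rm op}_{\rm cop}$ too. Call the resulting map $S'$. It satisfies $S'(c\star a)=\rho(c)S'(a)$ for $c\in T$. Equation (8) used only (E), so it holds in both $A$ and $A^{\rm op}_{\rm cop}$:
$$S(a_{(1)})a_{(2)}=\rho\tau(a),\qquad a^{(1)}S'(a^{(2)})=\varepsilon(a).$$
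By Lemma 1(ii), the usual comparison of a left and a right inverse applies:
$$S(a)=S(a_{(1)})\,{a_{(2)}}^{(1)}S'({a_{(2)}}^{(2)})=\rho\tau(a^{(1)})S'(a^{(2)})=S'(a).$$
So $S$ satisfies the second half of (H4), and the computation of Step 4 gives $(D_T)$. Finally, $(D_L)$ also holds in $A^{\rm op}$, where the same argument gives $(D_B)$. ∎

## 7. The other forms of the definitions

**One-sided antipode axioms.** In [BS1, Definition 4.1], a Hopf algebroid is a left bialgebroid with an anti-automorphism $S$ such that $St=s$ and
$$S(a_{(1)})_{(1)}a_{(2)}\otimes S(a_{(1)})_{(2)}=1\otimes S(a),\tag{10}$$
together with the co-opposite of (10) for $S^{-1}$. This is equivalent to (H1)–(H4) by [BS1, Proposition 4.2]. The hypothesis of (d) is already in the form (H1)–(H4), since a two-sided integral refers to both bialgebroids.

In (a), equation (10) can also be read off directly. By $(S_B)$, (5), (7) and $(D_T)$, the contractions of its left side are
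$$hS(a_{(2)})\star S(a_{(1)})=(h\star1)S(a)=\langle h,1\rangle S(a).$$
These are the contractions of $1\otimes S(a)$. The co-opposite identity is (10) in $A_{\rm cop}$, whose antipode is $S^{-1}$.

**Frobenius integrals.** In [Sz, §6.2], $A$ is finitely generated projective over $K$, and a left integral $i$ is called Frobenius if evaluation at $i$ is a Frobenius map on the dual ring ${}^*\!A=\operatorname{Hom}({}_KA,K)$. The product of this ring is $gg'=g'\circ Q^g$, and $K$ embeds by $b\mapsto\pi(-)b$.

Suppose this holds. Since $(gg')(i)=g'(Q^g(i))$ and $A$ is its own double dual, Lemma 1(iii) shows that $g\mapsto Q^g(i)$ is bijective. So is its transpose $f\mapsto P^f(i)$. Hence $i$ is nondegenerate.

Conversely, in a Frobenius double algebra, $h\mapsto\beta(-\star h)$ identifies $B\subset H$ with $K\subset{}^*\!A$, and $\beta$ with evaluation at $i$. So $i$ is Frobenius in this sense too. Right integrals are handled by passing to opposites. The theorem therefore holds with either definition.

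## References

- **[Ab]** L. Abrams, *Modules, comodules, and cotensor products over Frobenius algebras*, J. Algebra 219 (1999).
- **[BaS]** I. Bálint and K. Szlachányi, *Finitary Galois extensions over noncommutative bases*, J. Algebra 296 (2006); arXiv:math/0412122.
- **[Bö1]** G. Böhm, *Integral theory for Hopf algebroids*, Algebr. Represent. Theory 8 (2005); arXiv:math/0403195.
- **[Bö2]** G. Böhm, *Galois theory for Hopf algebroids*, arXiv:math/0409513.
- **[BS1]** G. Böhm and K. Szlachányi, *Hopf algebroids with bijective antipodes: axioms, integrals and duals*, J. Algebra 274 (2004); arXiv:math/0302325.
- **[BS2]** G. Böhm and K. Szlachányi, *Hopf algebroid symmetry of abstract Frobenius extensions of depth 2*, Comm. Algebra 32 (2004); arXiv:math/0305136.
- **[Br]** T. Brzeziński, *Towers of corings*, Comm. Algebra 31 (2003); arXiv:math/0201014.
- **[Ch]** S. Chemla, *Integral theory for left Hopf left bialgebroids*, arXiv:2007.09425.
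- **[CD]** J. Collins and R. Duncan, *Hopf-Frobenius algebras and a simpler Drinfeld double*, arXiv:1905.00797.
- **[Ka]** L. Kadison, *New Examples of Frobenius Extensions*, University Lecture Series 14, AMS, 1999.
- **[LS]** R. G. Larson and M. E. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. 91 (1969).
- **[Sz]** K. Szlachányi, *The double algebraic view of finite quantum groupoids*, J. Algebra 280 (2004); corrected version, arXiv:math/0402151v2.
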